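\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\title{Rates of Distribution Estimation in Wasserstein Distance\\via Greedy Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Singh and P\'oczos bounded the expected $r$-Wasserstein loss of the empirical distribution on a general metric space in terms of one moment and the covering numbers of spherical shells. Existing proofs of such bounds build a transport plan through a hierarchy of scales. We give a proof with no hierarchy. Match the sample to an independent copy, closest pairs first. Deleting one point changes the unmatched set by one point, so a single variance estimate bounds the number of pairs exceeding any given length. Integrating over that length proves the theorem, with the explicit constant $4^r$ and without its additive tail term.
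\end{abstract}

How well do $n$ independent observations describe their distribution, when error is measured in Wasserstein distance? The answer depends on the size of the sample space at each scale and on the tails of the distribution. The main theorem of \citet{SP} accounts for both effects, in any metric space, bounded or not, and for every order $r\ge1$. Together with their lower bounds, it shows that the empirical distribution is minimax rate-optimal in many settings.

Their proof designs a transport plan to fit the desired bound. Coverings at different scales are turned into nested partitions, mass is moved recursively through these partitions, and the resulting plans for conditional distributions on shells are glued together. Most of the work lies in constructing and checking this plan.

The \textbf{main contribution} of this paper is a proof in which the plan is not built from coverings at all. Draw a second sample and, within each shell, repeatedly match the closest available pair. Fix a length $t$. Once all pairs of length at most $t$ have been considered, the unmatched points in a set of diameter at most $t$ all come from the same sample. Their signed count has mean zero by symmetry, and its variance is small because greedy matching is insensitive to any one point. This estimate concerns the scale $t$ alone, and the theorem follows by integrating it. The complete proof takes about a page and a half and quotes no result from optimal transport.

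\textbf{Organization:} Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:related} compares the argument with earlier ones. Section~\ref{sec:main} states the results, Section~\ref{sec:examples} gives two examples, and Section~\ref{sec:conclusion} concludes. The upper bound is proved in Appendices~\ref{app:lemmas} and~\ref{app:upper}. For completeness, Appendix~\ref{app:lower} proves the accompanying lower bounds by standard methods.

\section{Notation and Problem Setting}
\label{sec:notation}

Throughout, $(\Omega,\rho)$ is a metric space with a base point $x_0$, $\cP$ is the set of its Borel probability measures, and $[n]=\{1,\dots,n\}$.

\subsection{Wasserstein Distance}

\begin{definition}[$r$-Wasserstein Distance]
For $r\in[1,\infty)$ and $P,Q\in\cP$, let $W_r^r(P,Q):=\inf\E[\rho^r(X,Y)]$, where the infimum runs over all couplings of $X\sim P$ and $Y\sim Q$.
\end{definition}

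As this definition presupposes, $\rho$ is measurable for the product $\sigma$-algebra. This is automatic when $\Omega$ is separable.

\subsection{Metric Space Definitions}

\begin{definition}[Covering Number, Packing Radius, Moment]
The \emph{covering number} $N(B,t)$ is the least number of cells, possibly infinite, in a partition of $B\subseteq\Omega$ into sets of diameter at most $t$. The \emph{packing radius} $R(\Omega,k)$ is the supremum of those $\delta$ for which $\Omega$ contains $k$ points at mutual distances at least $\delta$. The \emph{$\ell$th moment} of $P$ is $m_{\ell,x_0}(P):=(\E_{X\sim P}[\rho^\ell(x_0,X)])^{1/\ell}$.
\end{definition}

If $B$ is Borel and $N(B,t)<\infty$, the cells may be taken to be Borel: replace them by their closures in $B$, and remove overlaps.

\subsection{Formal Problem Statement}

Let $X_1,\dots,X_n$ be IID with law $P$, and let $P_n:=\frac1n\sum_{i=1}^n\delta_{X_i}$. We seek upper bounds on $\E[W_r^r(P,P_n)]$. The lower bounds concern the minimax risk over a class $\cP'\subseteq\cP$,
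\[M(r,\cP'):=\inf_{\widehat P}\sup_{P\in\cP'}\E\big[W_r^r(P,\widehat P)\big],\]
where $\widehat P$ ranges over possibly randomized estimators based on $X_1,\dots,X_n$.

\section{Related Work}
\label{sec:related}

Covering number bounds for empirical distributions go back to \citet{Dudley}. For general $r$, the standard method is transport along nested partitions, developed by \citet{DSS} and \citet{FG} in Euclidean space and by \citet{BLG} and \citet{WB} in metric spaces. \citet{Lei} and \citet{SP} combine it with a decomposition into shells, and \citet{Fournier} optimizes its constants. The recent expectation bounds of \citet{Junne} likewise apply the estimate of \citet{BLG} on annuli and then recombine conditional distributions.

Shorter arguments exist in special cases. For $r=1$, one can use duality together with chaining \citep[Chapter~2]{CNR} or, on a cube, Fourier analysis \citep{BL}. For all $r$ on a Euclidean ball, \citet{Zighem} replaces partitions by convolutions. That proof is still a recursion over scales, which alternately cancels common mass and blurs the remainder while recording the distance traveled.

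We keep the shells, and the familiar use of an independent second sample. Three parts of the general argument disappear:
\begin{enumerate}
\item \emph{The construction of nested partitions} (\citealp[Lemma~7]{SP}; \citealp[Proposition~3]{WB}). We use one partition at a time, and only for counting.
\item \emph{The multiresolution transport inequality} (\citealp[Lemmas~4--6]{SP}; \citealp[Proposition~1]{WB}). No estimate is passed from one scale to another, so there are no residual measures or accumulated displacements to track.
\item \emph{The gluing of conditional distributions and the separate tail analysis} \citep[Lemmas~10--11]{SP}. The estimate that counts long pairs inside a shell also counts the points left over in it.
\end{enumerate}

The tools that replace them have their own history. The closest-pair rule produces the two-color stable matching, for which \citet{HPPS} proved power-law tail bounds in the case of Poisson processes. The observation that unmatched points of opposite colors are far apart appears in their work. \citet{OS} studied the same rule for concave costs, bounding its cost in terms of $W_1$. The fact that deleting a vertex alters a greedy matching along a single alternating path is standard; see, e.g., \citet{BM}. The variance inequality is that of \citet{ES} and \citet{Steele}. Closest in technique are \citet{YY}, who use this inequality, including its leave-one-out form, to analyze \emph{online} greedy matching of uniform points in a cube. To our knowledge, the distribution-free estimate of Lemma~\ref{lem:greedy} and its use to prove the theorem below are new.

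\section{Main Results}
\label{sec:main}

\subsection{Upper Bounds}

\begin{theorem}[Upper Bound]
\label{thm:upper}
Let $1\le r\le\ell<\infty$, and suppose $m_{\ell,x_0}(P)\in[1,\infty)$. Put $B_0:=\{y:\rho(x_0,y)<2\}$ and $B_k:=\{y:2^k\le\rho(x_0,y)<2^{k+1}\}$ for $k\ge1$. Then, for every integer $J\ge0$,
\[
\E\big[W_r^r(P,P_n)\big]\le4^rm_{\ell,x_0}^\ell(P)\Bigg(2^{-2Jr}+\sum_{k\ge0}\sum_{j=0}^J2^{(k-2j)r}
\min\Bigg\{2^{-k\ell},\sqrt{\frac{2^{-k\ell}N(B_k,2^{k-2j})}{n}}\Bigg\}\Bigg).
\]
\end{theorem}

This implies Theorem~1 of \citet{SP}. Their bound has an unspecified constant $C_{\ell,r}$ and an extra term $n^{(r-\ell)/\ell}$, replaced by $n^{-1/2}\log n$ when $\ell=2r$. It also omits the factor $2^{-k\ell}\le1$ under the square root, which appears in the version in their appendix. We obtain Theorem~\ref{thm:upper} by discretizing the following integral.

\begin{theorem}[General Upper Bound]
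\label{thm:general}
Let $r\ge1$ and $P\in\cP$. Let $\{B_k\}$ be any countable Borel partition of $\Omega$ with $\rho(x_0,\cdot)\le w_k<\infty$ on $B_k$. Then
\begin{equation}
\E\big[W_r^r(P,P_n)\big]\le\sum_k\int_0^{2w_k}rt^{r-1}\min\Bigg\{P(B_k),\sqrt{\frac{P(B_k)N(B_k,t)}{2n}}\Bigg\}\,dt,
\label{eq:general}
\end{equation}
where the minimum is read as $P(B_k)$ if $N(B_k,t)=\infty$.
\end{theorem}

The proof has two steps.

\textit{Step 1:} Match the points of two independent samples that fall in a set $B$, closest pairs first. Lemma~\ref{lem:greedy} shows that, on average, at most $\sqrt{2nP(B)N(B,t)}$ of them fail to find a partner within distance $t$.

\textit{Step 2:} Do this in each $B_k$, and pair off the remaining points in order of index. Integrating the count from Step~1 against $rt^{r-1}\,dt$ bounds the cost of this matching, and averaging over the second sample turns the matching into a coupling of $P_n$ and $P$.

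\begin{remark}[The central ball]
The shells in the main text of \citet{SP} leave out the unit ball around $x_0$, whereas the shells in their appendix begin at radius $0$. We include the ball in $B_0$; Theorem~\ref{thm:general} equally allows it to be a separate piece. It cannot be dropped. Take $\Omega=[0,1/2]^4\cup\{z\}$ in the maximum norm, with $x_0=0$ and $\|z\|_\infty=2$, and let $P$ put half its mass uniformly on the cube and half at $z$. Ignoring the ball would give the rate $n^{-1/2}$ for $r=1$ and $\ell=3$, although every $n$-point measure is at distance at least of order $n^{-1/4}$ from $P$.
\end{remark}

\begin{remark}[Arbitrary scales]
Cutting~\eqref{eq:general} at $t=w_k\epsilon_j$, for any $2=\epsilon_0\ge\epsilon_1\ge\dots\ge\epsilon_J>0$, gives
\[
\E\big[W_r^r(P,P_n)\big]\le\sum_kw_k^r\Bigg(\epsilon_J^rP(B_k)+\sum_{j=1}^J\epsilon_{j-1}^r\min\Bigg\{P(B_k),\sqrt{\frac{P(B_k)N(B_k,w_k\epsilon_j)}{2n}}\Bigg\}\Bigg).
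\]
With Markov's inequality, this gives the free-parameter bound in the appendix of \citet{SP}, with its indices corrected. The weight must involve the preceding scale $\epsilon_{j-1}$: otherwise, taking $J=1$ and $\epsilon_1\to0$ would remove all dependence on the space.
\end{remark}

\subsection{Lower Bounds}

The next two statements are Theorems~2 and~3 of \citet{SP}, apart from their constants.

\begin{theorem}[Lower Bound in Terms of Packing Radius]
\label{thm:packing}
For $r\ge1$,
\[M(r,\cP)\ge2^{-r-5}\sup_{2\le k\le32n}R^r(\Omega,k)\sqrt{\frac{k-1}{n}}.\]
\end{theorem}

\begin{theorem}[Lower Bound for Heavy Tails]
\label{thm:tails}
Let $r\ge1$ and $\ell,\mu>0$, and suppose $\rho(x_0,x_1)=n^{1/\ell}$ for some $x_1\in\Omega$. Then
\[M\big(r,\{P:m_{\ell,x_0}^\ell(P)\le\mu\}\big)\ge\frac{\min\{\mu,2/3\}}{6\cdot2^r}\,n^{(r-\ell)/\ell}.\]
\end{theorem}

The constant in Theorem~\ref{thm:packing} improves on the original. In Theorem~\ref{thm:tails}, the moment is normalized as in the original proof, and the original denominator is $24$. Ours is no larger for $r\le2$. Growth like $2^r$ is unavoidable: for $n=1$ and $\Omega=[0,1]$, the estimator $\delta_{1/2}$ has risk at most $2^{-r}$.

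\section{Examples \& Applications}
\label{sec:examples}

\begin{example}[Euclidean Space]
In $\R^D$, the shells of Theorem~\ref{thm:upper} satisfy $N(B_k,t)\le C_D(2^k/t)^D$ for $t\le2^{k+2}$. After substituting $t=2^ks$, the $k$th integral in~\eqref{eq:general} is at most $C_{D,r}2^{kr}P(B_k)\,\psi(nP(B_k))$, where
\[\psi(u):=\begin{cases}u^{-1/2}&\text{if }D<2r,\\u^{-1/2}\log(2+u)&\text{if }D=2r,\\u^{-r/D}&\text{if }D>2r.\end{cases}\]
Suppose $P$ has a finite $\ell$th moment, with $\ell>2r$ in the first two cases and $\ell>rD/(D-r)$ in the third. Since $P(B_k)=O(2^{-k\ell})$, summing over $k$ gives $\E[W_r^r(P,P_n)]=O(\psi(n))$, the rate of \citet{FG}.
\end{example}

\begin{example}[Bounded Spaces and the Cost of Greedy Matching]
Suppose $\Omega$ has diameter $\Delta<\infty$. Greedy matching in $B=\Omega$ leaves no point unmatched, so it pairs each $X_i$ with some $Y_{\tau(i)}$ from the second sample. Integrating Lemma~\ref{lem:greedy} gives, for every $r>0$,
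\[\E\Bigg[\frac1n\sum_{i=1}^n\rho^r(X_i,Y_{\tau(i)})\Bigg]\le\int_0^\Delta rt^{r-1}\min\Bigg\{1,\sqrt{\frac{N(\Omega,t)}{2n}}\Bigg\}\,dt.\]
For the optimal transport cost, an integral bound of this type, with larger constants, is due to Le Gouic; see the introduction of \citet{Fournier}. For $\Omega=[0,1]$ and $r<1/2$, we have $N(\Omega,t)\le2/t$, so the right side is at most $n^{-r}/(1-2r)$. \citet[Section~2.3]{OS} proved this order for uniform samples when $r<1/4$, and suggested that it holds for all $r<1/2$.
\end{example}

\section{Conclusion}
\label{sec:conclusion}

The sum over scales in the bound of \citet{SP} need not come from a hierarchical construction. It arises as the tail integral for the pair lengths of one greedy matching, and each value of that tail can be estimated on its own. Independence enters the estimate through a single variance inequality. It would be natural to ask how far the argument extends to dependent samples that satisfy an inequality of the same kind.

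\appendix

\section{Preliminary Lemmas}
\label{app:lemmas}

We first recall the Efron--Stein inequality, with its usual proof.

\begin{lemma}[Efron--Stein]
\label{lem:ES}
Let $F,F^1,\dots,F^q$ be bounded measurable functions of independent variables $Z_1,\dots,Z_q$, where $F^v$ does not depend on $Z_v$. Then $\Var F\le\sum_v\E[(F-F^v)^2]$.
\end{lemma}

\begin{proof}
The operators $H_v:=\E[\,\cdot\mid Z_1,\dots,Z_v]-\E[\,\cdot\mid Z_1,\dots,Z_{v-1}]$ are mutually orthogonal projections in $L^2$, with $F-\E F=\sum_vH_vF$. Independence gives $H_vF^v=0$. Hence $\Var F=\sum_v\|H_v(F-F^v)\|_2^2\le\sum_v\|F-F^v\|_2^2$.
\end{proof}

Let $X_1,\dots,X_n$ (\emph{red}) and $Y_1,\dots,Y_n$ (\emph{blue}) be IID with law $P$. We regard them as $2n$ distinct labeled points, even if some locations coincide, and write $Z_v$ for the location of the point $v$.

\begin{definition}[Greedy Matching in a Borel Set $B$]
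List the pairs $(X_i,Y_j)$ by increasing length $\rho(X_i,Y_j)$, breaking ties by increasing $i+j$. Start with the set $U$ of points located in $B$, and go through the list. Whenever both points of a pair are in $U$, match them and delete them from $U$. (Pairs that remain tied are disjoint, so their order does not matter.) Let $U_B(t)$ be the set $U$ once all pairs of length at most $t$ have been examined.
\end{definition}

\begin{lemma}[Unmatched Points]
\label{lem:greedy}
For every Borel set $B$ and every $t>0$,
\[\E|U_B(t)|\le\min\Big\{2nP(B),\sqrt{2nP(B)N(B,t)}\Big\}.\]
\end{lemma}

\begin{proof}
The first bound is the expected number of points in $B$. For the second, assume $N(B,t)<\infty$, and let $\cS$ be a partition of $B$ into $N(B,t)$ Borel sets of diameter at most $t$. For $S\in\cS$, let $F_S$ be the number of red points of $U_B(t)$ in $S$, minus the number of blue ones. We make three observations.

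\emph{Separation.} No cell contains points of $U_B(t)$ of both colors, since two such points would have been matched when their pair was examined. Hence $|U_B(t)|=\sum_S|F_S|$.

\emph{Symmetry.} Exchanging the two samples preserves their joint law and the ordering rule, and it changes the sign of $F_S$. Hence $\E F_S=0$.

\emph{Stability.} Define $F_S^v$ like $F_S$, but with the point $v$ left out of the initial set $U$. Then $F_S^v$ does not depend on $Z_v$. If $Z_v\notin B$, the two runs coincide. Otherwise their sets initially differ by exactly one point, and this persists. Indeed, suppose the current sets are $A$ and $A\cup\{a\}$, in either order, with $a\notin A$. The next pair has the same effect on both, unless it is $\{a,b\}$ with $b\in A$. In that case the sets become $A$ and $A\setminus\{b\}$, which again differ by one point. Since a point lies in only one cell,
\[\sum_{S\in\cS}(F_S-F_S^v)^2=1_{\{Z_v\in B\}}.\]

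By symmetry, Lemma~\ref{lem:ES}, and stability,
\[\sum_S\E[F_S^2]=\sum_S\Var F_S\le\sum_v\E\sum_S(F_S-F_S^v)^2=2nP(B).\]
By separation and the Cauchy--Schwarz inequality, $\E|U_B(t)|=\sum_S\E|F_S|\le\sqrt{|\cS|\cdot2nP(B)}$.
\end{proof}

\section{Proof of Upper Bound (Theorems~\ref{thm:upper} and~\ref{thm:general})}
\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Run greedy matching to the end in each $B_k$. In total, equally many red and blue points are left over; match these in order of index. This pairs each $X_i$ with $Y_{\tau(i)}$, for a random permutation $\tau$.

Let $I$ be uniform on $[n]$ and independent of both samples. Then $\tau(I)$ is also uniform and independent of both samples. Conditionally on $X_1,\dots,X_n$, the pair $(X_I,Y_{\tau(I)})$ is therefore a coupling of $P_n$ and $P$, so
\begin{equation}
\E\big[W_r^r(P,P_n)\big]\le\frac1n\,\E\sum_{i=1}^n\rho^r(X_i,Y_{\tau(i)}).
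\label{eq:coupling}
\end{equation}

For a point $v$ in $B_k$, let $L_v$ be the length of its pair if it was matched greedily, and let $L_v:=2w_k$ if it was left over. Then $L_v\le2w_k$, and, for $t<2w_k$, we have $L_v>t$ exactly when $v\in U_{B_k}(t)$. Every matched pair $\{u,v\}$ has length at most $(L_u+L_v)/2$: this is an equality for greedy pairs, and the triangle inequality through $x_0$ for the others. By convexity of $s\mapsto s^r$,
\[\sum_{i=1}^n\rho^r(X_i,Y_{\tau(i)})\le\frac12\sum_vL_v^r=\frac12\sum_k\int_0^{2w_k}rt^{r-1}\,|U_{B_k}(t)|\,dt.\]
Insert this into~\eqref{eq:coupling}, and apply Tonelli's theorem and Lemma~\ref{lem:greedy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $p_k:=P(B_k)$ and $m:=m_{\ell,x_0}(P)$. Apply~\eqref{eq:general} with $w_k=2^{k+1}$, and split the $k$th integral into the intervals $(0,2^{k-2J})$ and $[2^{k-2j},4\cdot2^{k-2j})$, for $0\le j\le J$. On the first interval, bound the minimum by $p_k$. On the others, use $N(B_k,t)\le N(B_k,2^{k-2j})$. This gives
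\[\E\big[W_r^r(P,P_n)\big]\le2^{-2Jr}\sum_{k\ge0}2^{kr}p_k+4^r\sum_{k\ge0}\sum_{j=0}^J2^{(k-2j)r}\min\Bigg\{p_k,\sqrt{\frac{p_kN(B_k,2^{k-2j})}{2n}}\Bigg\}.\]
Since $r\le\ell$ and $m\ge1$, we have $\sum_k2^{kr}p_k\le1+m^\ell\le4^rm^\ell$. Moreover, $p_k\le m^\ell2^{-k\ell}$, by Markov's inequality for $k\ge1$ and trivially for $k=0$. Substituting these bounds and using $m^{\ell/2}\le m^\ell$ proves the theorem.
\end{proof}

\section{Proofs of Minimax Lower Bounds}
\label{app:lower}

We use the methods of Assouad and Le Cam \citep[Chapter~2]{Tsybakov}, after projecting the estimator onto a finite set as in \citet{SP}.

Let $\cD\subseteq\Omega$ be finite, with mutual distances at least $\delta$. Let $\phi:\Omega\to\cD$ be the nearest-point map, with ties broken in a fixed order, and put $\widehat q(x):=\widehat P(\phi^{-1}(x))$. If $x\in\cD$ and $\phi(y)\ne x$, then $\delta\le\rho(x,\phi(y))\le2\rho(x,y)$. Thus, for $P$ supported on $\cD$,
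\begin{equation}
W_r^r(P,\widehat P)\ge(\delta/2)^r\cdot\frac12\sum_{x\in\cD}|P(x)-\widehat q(x)|,
\label{eq:projection}
\end{equation}
because any coupling $(X,Y)$ of $P$ and $\widehat P$ has $X\ne\phi(Y)$ with probability at least the displayed half-sum. For $P,Q$ supported on $\cD$, let $\omega:=\sum_{z\in\cD^n}\min\{P^n(z),Q^n(z)\}$. The triangle inequality gives
\begin{equation}
\E_P|P(x)-\widehat q(x)|+\E_Q|Q(x)-\widehat q(x)|\ge\omega\,|P(x)-Q(x)|,
\label{eq:twopoint}
\end{equation}
and the Cauchy--Schwarz inequality gives $\omega\ge\frac12\big(\sum_x\sqrt{P(x)Q(x)}\big)^{2n}$.

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Fix $2\le k\le32n$ and $0<\delta<R(\Omega,k)$. Put $h:=\lfloor k/2\rfloor$ and $\eta:=\frac14\sqrt{h/n}\le1$, and choose $\cD=\{a_1,b_1,\dots,a_h,b_h\}$ with mutual distances at least $\delta$. For $\sigma\in\{-1,1\}^h$, define
\[P_\sigma(a_i):=\frac{1+\sigma_i\eta}{2h},\qquad P_\sigma(b_i):=\frac{1-\sigma_i\eta}{2h}.\]
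Flipping $\sigma_i$ changes the masses at $a_i$ and $b_i$ by $\eta/h$, and the two distributions involved satisfy
\[\omega\ge\frac12\Bigg(1-\frac{1-\sqrt{1-\eta^2}}{h}\Bigg)^{2n}\ge\frac12\Big(1-\frac1{16n}\Big)^{2n}\ge\frac7{16}.\]
By~\eqref{eq:twopoint}, the expected error of $\widehat q$ at each of the $2h$ points, averaged over $\sigma$, is at least $7\eta/(32h)$. By~\eqref{eq:projection} and $h\ge(k-1)/2$, the average risk is at least $(\delta/2)^r\cdot7\eta/32\ge2^{-r-5}\delta^r\sqrt{(k-1)/n}$. Let $\delta\uparrow R(\Omega,k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Put $\cD:=\{x_0,x_1\}$ and $\epsilon:=\min\{\mu,2/3\}/n$. Both $P:=\delta_{x_0}$ and $Q:=(1-\epsilon)\delta_{x_0}+\epsilon\delta_{x_1}$ satisfy the moment constraint, and $\omega=(1-\epsilon)^n\ge1/3$. By~\eqref{eq:projection} and~\eqref{eq:twopoint}, the risk under one of them is at least $(n^{1/\ell}/2)^r\epsilon/6$.
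\end{proof}

\end{document}
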